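\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[bookmarksnumbered,colorlinks,plainpages]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nx}{\mathcal N\langle x\rangle}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kcx}{\prec_{k\text{-}\mathrm{cx}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Higher-order convex orders under free polynomials]
{Higher-order convex orders under polynomials in free variables}
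\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each integer $k\ge3$, we determine all self-adjoint
noncommutative polynomials that preserve the $k$-convex order of a
variable free from their coefficients. For odd $k$, they are the
polynomials $A+\sum_jB_j^*xB_j$. For even $k$, they are the
polynomials whose second moment depends only on the mean and variance
of the variable; examples are the free commutator and anticommutator.
In degree one we allow $k\ge2$ and arbitrary unbounded coefficients.
This extends Soong's theorems on free additive and multiplicative
convolution and removes their moment assumptions on the convolving
measure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\Pp_0(\R)$ for the Borel probability measures on $\R$,
$\Pp_k(\R)$ for those with a finite absolute moment of order $k$, and
$\Pp_c(\R)$ for those with compact support. Fix a von Neumann algebra
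$\Nn$ with a faithful normal tracial state $\tau$. Let $\Nx$ be the
$*$-algebra of polynomials, with coefficients in $\Nn$, in a
self-adjoint indeterminate $x$ that does not commute with the
coefficients. For $P=P^*\in\Nx$ and $\mu\in\Pp_0(\R)$, put
\[
    P[\mu]=\Law(P(X)),
\]
where $X=X^*$ has distribution $\mu$ and is freely independent of
$\Nn$. The definition also makes sense when the coefficients are
unbounded operators affiliated with $\Nn$; see \cite{BV93}. If $Y$ has
distribution $\nu$, then $P=x+Y$ gives the free additive convolution
$\mu\boxplus\nu$, and for $Y\ge0$ the choice $P=Y^{1/2}xY^{1/2}$ gives
the free multiplicative convolution $\mu\boxtimes\nu$.

The $k$-convex order $\kcx$ of Denuit, Lef\`evre and Shaked
\cite{DLS98} tests two measures against all $k$-convex functions that
are integrable for both (see Subsection~\ref{subs:order}). We say that
$P$ \emph{preserves the $k$-convex order} if $P[\mu_1]\kcx P[\mu_2]$
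for all $\mu_1,\mu_2\in\Pp_{k-1}(\R)$ with $\mu_1\kcx\mu_2$.
Hein\"avaara \cite[Question~5.8]{Hei26} asked whether free additive
convolution has this property for $k=4$. Soong proved it for every
$k\ge2$, first for $\mu\mapsto\mu\boxplus\nu$ with
$\nu\in\Pp_{\max\{2,k-1\}}(\R)$ \cite[Theorem~1.1]{Soo26a}, and then
for $\mu\mapsto\mu\boxtimes\nu$ with $\nu\in\Pp_{k-1}(\R)$ supported
on $[0,\infty)$ \cite[Theorem~1.1]{Soo26b}. Here we treat general
polynomials. Our first result concerns degree one.

\begin{theorem}\label{thm:affine}
Let $k\ge2$ be an integer, let $A=A^*$ and $B_1,\ldots,B_d$ be
operators affiliated with $\Nn$, and let $c_1,\ldots,c_d\in\R$. If $k$
is odd, assume that every $c_j$ is nonnegative. Then
\begin{equation}\label{eq:affine}
    P=A+\sum_{j=1}^dc_jB_j^*xB_j
\end{equation}
preserves the $k$-convex order.
\end{theorem}

Nothing is assumed about the integrability or the joint distribution
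of the coefficients. In particular, if $\mu_1\kcx\mu_2$ in
$\Pp_{k-1}(\R)$, then
\[
    \mu_1\boxtimes\nu\kcx\mu_2\boxtimes\nu
\]
for \emph{every} probability measure $\nu$ on $[0,\infty)$, and
$\mu_1\boxplus\nu\kcx\mu_2\boxplus\nu$ for every $\nu\in\Pp_0(\R)$.
These statements have content for heavy-tailed $\nu$: for measures on
$[0,\infty)$, the functions $u\mapsto(-1)^ke^{-su}$ with $s>0$ are
always admissible. By polarization, every self-adjoint polynomial of
degree one has the form \eqref{eq:affine}. Hence the free commutator
$i(XY-YX)$ and anticommutator $XY+YX$, studied in \cite{NS98},
preserve all even orders in each argument.

To state the result in arbitrary degree, call an element of $\Nx$
\emph{reduced} if it is a linear combination of elements of $\Nn$ and
of words
\[
    b\,xy_1xy_2\cdots y_{\ell-1}x\,b',\qquad
    \ell\ge1,\quad b,b',y_i\in\Nn,\quad\tau(y_i)=0.
\]
Call $P$ \emph{totally reduced} if $P(x+s)$ is reduced for every
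$s\in\R$.

\begin{theorem}\label{thm:class}
Let $k\ge3$ be an integer and let $P=P^*\in\Nx$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k$ is odd, then $P$ preserves the $k$-convex order if and
only if $P=A+\sum_{j=1}^dB_j^*xB_j$ for some $d\ge0$ and
$A=A^*,B_1,\ldots,B_d\in\Nn$.
\item If $k$ is even, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ preserves the $k$-convex order;
\item $P$ is totally reduced;
\item for $\mu\in\Pp_c(\R)$, the second moment of $P[\mu]$ depends
only on the first two moments of $\mu$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus the answer depends only on the parity of $k$. For even $k$ there
are examples of every degree, such as $(xU)^nx+x(U^*x)^n$ with $U$ a
Haar unitary. The simplest nonlinear example is $xYx$, where
$Y=Y^*\ne0$ and $\tau(Y)=0$. Its classical analogue fails: for
independent $X$ and $Y$, the second moment of $X^2Y$ involves the
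fourth moment of $X$, so the $4$-convex order is not preserved.

Theorem~\ref{thm:affine} has a quantitative companion for measures
that need not be comparable. It is stated in terms of Zolotarev's
distance $\zeta_k$ \cite{Zol77}, recalled in \eqref{eq:zeta}.

\begin{theorem}\label{thm:zeta}
Let $k\ge2$, and let $P$ be given by \eqref{eq:affine}, with arbitrary
real $c_j$ and with $B_1,\ldots,B_d$ orthonormal in $L^2(\Nn,\tau)$.
Suppose that $\mu_1,\mu_2,P[\mu_1],P[\mu_2]\in\Pp_{k-1}(\R)$ and that
the moments of $\mu_1$ and $\mu_2$ agree up to order $k-1$. Then so do
those of $P[\mu_1]$ and $P[\mu_2]$, and
\[
    \zeta_k(P[\mu_1],P[\mu_2])
    \le\Big(\sum_{j=1}^d|c_j|^k\Big)\zeta_k(\mu_1,\mu_2).
\]
Equality holds if the coefficients are bounded, $\mu_1\kcx\mu_2$ are
compactly supported, and either $k$ is even or all $c_j\ge0$.
\end{theorem}

The constant is $1$ for $\boxplus$, and it is the $k$th power of the
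mean of $\nu$ for $\boxtimes$. These are the total masses of the
kernels in \cite{Soo26a,Soo26b}, where these two cases are implicit.

The case $k=1$ for the two convolutions goes back to
\cite[Propositions~4.15 and~4.16]{BV93}. For $k=2$, bounded
coefficients and compact supports, Theorem~\ref{thm:affine} is also
accessible by the martingale coupling argument indicated in
\cite{Soo26b}. We do not obtain an algebraic classification for $k=2$,
where further examples occur (Remark~\ref{rem:two}).

We take from \cite{Soo26a,Soo26b} the idea of differentiating along
the segment from $\mu_1$ to $\mu_2$. The positivity argument in those
papers starts from a scalar subordination function, which is not
available for a general polynomial. We replace it by a family of
representations of $\Nx$ in which $x$ undergoes a rank-one
perturbation. They act on Lenczewski's s-free product of Hilbert
spaces \cite{Len07}. The resulting variation formula is an operator
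form of the infinitesimal freeness of Belinschi and Shlyakhtenko
\cite{BS12}, whose relation to finite-rank perturbations and to
conditional freeness was developed in \cite{Shl18,CDG22,CG22}.
Positivity then comes from Hein\"avaara's theorem on tracial joint
spectral measures \cite{Hei25}, which is the main external input.

Section~\ref{sec:prelim} contains the approximation results that
reduce the problem to bounded operators. In
Section~\ref{sec:variation} we prove the variation formula and
identify the polynomials whose image depends affinely on the
perturbation. Section~\ref{sec:kernels} gives positivity and a bound
for derivatives of trace functions. The three theorems are proved in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From here on, $k$ denotes an integer with $k\ge2$, and $m_j(\mu)$ is
the $j$th moment of $\mu$. We put $u_+=\max\{u,0\}$ and
$u_-=(-u)_+$. The symbol $\Tr$ denotes the unnormalized trace of a
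finite-rank operator.

\subsection{Higher-order convex orders and truncation}
\label{subs:order}

A function $f:\R\to\R$ is \emph{$k$-convex} if all its divided
differences of order $k$ are nonnegative. Such a function belongs to
$C^{k-2}(\R)$, and $f^{(k-2)}$ is convex; see \cite{Bul71}. For
$\mu_1,\mu_2\in\Pp_0(\R)$, the relation $\mu_1\kcx\mu_2$ means that
$\int f\d\mu_1\le\int f\d\mu_2$ for every $k$-convex
$f\in L^1(\mu_1)\cap L^1(\mu_2)$. This is the definition used in
\cite{Soo26a,Soo26b}.

We call a pair $\mu_1,\mu_2\in\Pp_{k-1}(\R)$ \emph{matched} if
$m_j(\mu_1)=m_j(\mu_2)$ for $1\le j\le k-1$. The \emph{potential} and
the \emph{Zolotarev distance} of a matched pair are
\begin{equation}\label{eq:zeta}
\begin{aligned}
    W(t)&=\frac1{(k-1)!}\int_\R(u-t)_+^{k-1}\d(\mu_2-\mu_1)(u),\\
    \zeta_k(\mu_1,\mu_2)&=\int_\R|W(t)|\d t\in[0,\infty].
\end{aligned}
\end{equation}

\begin{proposition}[{\cite[Theorem~3.2]{DLS98}}]\label{prop:DLS}
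Two measures $\mu_1,\mu_2\in\Pp_{k-1}(\R)$ satisfy $\mu_1\kcx\mu_2$
exactly when they form a matched pair with nonnegative potential.
\end{proposition}

The potential of a matched pair in $\Pp_c(\R)$ is continuous and
vanishes outside the convex hull of the supports. Taylor's formula
gives
\begin{equation}\label{eq:taylor}
    \int_\R f\d(\mu_2-\mu_1)=\int_\R f^{(k)}(t)W(t)\d t,
    \quad f\in C^k(\R).
\end{equation}

\begin{lemma}\label{lem:test}
Let $\mu_1,\mu_2\in\Pp_c(\R)$. If $\int f\d\mu_1\le\int f\d\mu_2$ for
every real polynomial $f$ with $f^{(k)}\ge0$ on $\R$, then
$\mu_1\kcx\mu_2$.
\end{lemma}

\begin{proof}[\sc Proof.]
The choices $f(u)=\pm u^j$ with $j<k$ show that the pair is matched.
By \eqref{eq:taylor}, $\int q^2W\d t\ge0$ for every real polynomial
$q$. By the Weierstrass theorem the same holds for every continuous
real $q$, so $W\ge0$.
\end{proof}

We say that $\mu_n\to\mu$ \emph{in $\Pp_{k-1}(\R)$} if all these
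measures lie in $\Pp_{k-1}(\R)$, the convergence is weak, and the
absolute moments of order $k-1$ converge. Equivalently, the quantile
functions converge in $L^{k-1}(0,1)$. Integrals of continuous
functions of growth $O(|u|^{k-1})$ then converge. A limit of matched
pairs is therefore matched, and the potentials converge pointwise.
Consequently $\kcx$ is closed under this convergence, by
Proposition~\ref{prop:DLS}, and $\zeta_k$ is lower semicontinuous, by
Fatou's lemma.

Truncating two measures separately may destroy the order between
them, so we truncate the potential instead.

\begin{lemma}\label{lem:truncation}
Let $(\mu_1,\mu_2)$ be a matched pair with potential $W$. There are
matched pairs $(\mu_{1,n},\mu_{2,n})$ in $\Pp_c(\R)$, with
$\mu_{i,n}\to\mu_i$ in $\Pp_{k-1}(\R)$, whose potentials have the form
$a_n^{-1}\chi_nW$. Here $\chi_n$ are functions with values in $[0,1]$,
and $a_n$ are positive numbers tending to $1$.
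\end{lemma}

\begin{proof}[\sc Proof.]
In the sense of distributions, $(-1)^kW^{(k)}=\mu_2-\mu_1$ and
\[
    W^{(k-j)}(t)=\frac{(-1)^{k-j}}{(j-1)!}
    \int_{(t,\infty)}(u-t)^{j-1}\d(\mu_2-\mu_1)(u),
    \quad1\le j\le k.
\]
Since the pair is matched, the integral over $(t,\infty)$ is the
negative of the integral over $(-\infty,t]$. Put
$\varepsilon_n=\int_{|u|\ge n}|u|^{k-1}\d(\mu_1+\mu_2)(u)$, so that
$\varepsilon_n\to0$. Using the first expression for $t\ge n$ and the
second for $t\le-n$, we get
\[
    |W^{(k-j)}(t)|\le n^{j-k}\varepsilon_n,\quad|t|\ge n.
\]
Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and
vanishes outside $[-2,2]$, and let $\chi_n(t)=\chi(t/n)$. The Leibniz
rule gives
\begin{equation}\label{eq:leibniz}
    (-1)^k(\chi_nW)^{(k)}=\chi_n(\mu_2-\mu_1)+g_n(t)\d t,
\end{equation}
where $g_n$ is supported in $\{n\le|t|\le2n\}$ and
$|g_n|\le Cn^{-k}\varepsilon_n$, with $C$ depending only on $\chi$ and
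$k$. Hence $\int(1+|t|^{k-1})|g_n(t)|\d t\to0$.

The left-hand side of \eqref{eq:leibniz} annihilates polynomials of
degree less than $k$. Thus the compactly supported positive measures
\[
    \chi_n\mu_1+(g_n)_-\d t,\qquad\chi_n\mu_2+(g_n)_+\d t
\]
have the same mass $a_n$ and the same moments up to order $k-1$. They
converge to $\mu_1$ and $\mu_2$ in total variation with weight
$1+|t|^{k-1}$. In particular $a_n\to1$, and for large $n$ we divide by
$a_n$ to define $\mu_{1,n}$ and $\mu_{2,n}$. The potential of this
pair and the function $a_n^{-1}\chi_nW$ are compactly supported and
have the same $k$th derivative, so they coincide.
\end{proof}

\subsection{Polynomials in a free variable}\label{subs:free}

Let $\Mm=\Nn*L^\infty(0,1)$ be the tracial free product, with trace
again denoted by $\tau$. For $\mu\in\Pp_0(\R)$, let $X_\mu$ be the
quantile function of $\mu$, viewed as an operator affiliated with
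$L^\infty(0,1)\subset\Mm$. Then $P[\mu]=\Law(P(X_\mu))$.

We use standard facts on noncommutative integration \cite{FK86,PX03}.
The operators affiliated with $\Mm$ form a $*$-algebra whose
operations are continuous for convergence in measure. Convergence in
$L^p(\Mm)$ implies convergence in measure, which for self-adjoint
operators implies weak convergence of distributions. The spaces
$L^p(\Mm)$, $1\le p\le\infty$, form a complex interpolation scale.

\begin{lemma}\label{lem:continuity}
Let $P=P^*\in\Nx$. Assume that $P$ has degree at most one, or that
$k\ge3$ and $P$ is totally reduced. If $\mu_n\in\Pp_c(\R)$ and
$\mu_n\to\mu$ in $\Pp_{k-1}(\R)$, then $P[\mu]\in\Pp_{k-1}(\R)$ and
$P[\mu_n]\to P[\mu]$ in $\Pp_{k-1}(\R)$.
\end{lemma}

\begin{proof}[\sc Proof.]
Put $p=k-1$ and $X_n=X_{\mu_n}$. Then $X_n\to X_\mu$ in $L^p$, so
$P(X_n)\to P(X_\mu)$ in measure. It suffices to show that $P(X_n)$ is
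Cauchy in $L^p(\Mm)$. This is clear in degree at most one.

Suppose that $p\ge2$ and that $P$ is totally reduced. Write
$a^\circ=a-\tau(a)$. For $y_1,\ldots,y_{\ell-1}\in\Nn$ of trace zero,
consider the multilinear map
\[
    T(a_1,\ldots,a_\ell)
    =a_1^\circ y_1a_2^\circ\cdots y_{\ell-1}a_\ell^\circ,
    \quad a_i\in L^\infty(0,1).
\]
It is bounded for the operator norms. It is also bounded for the $L^2$
norms, because freeness gives
$\|T(a_1,\ldots,a_\ell)\|_2=\prod_i\|a_i^\circ\|_2\prod_i\|y_i\|_2$.
Multilinear complex interpolation \cite[Theorem~4.4.1]{BL76} yields
\[
    \|T(a_1,\ldots,a_\ell)\|_p\le C\prod_{i=1}^\ell\|a_i\|_p.
\]
Hence $R(X_n^\circ)$ is Cauchy in $L^p$ for every reduced $R$. Expand
$P(x+s)=\sum_js^jR_j$. The reduced polynomials form a vector space, so
each $R_j$ is reduced. The conclusion follows from
$P(X_n)=\sum_j\tau(X_n)^jR_j(X_n^\circ)$.
\end{proof}

The next lemma handles unbounded coefficients. Call a function
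\emph{eventually monotone} if, for some $R>0$, it is monotone on each
of $(-\infty,-R]$ and $[R,\infty)$. Convex functions have this
property. It passes from a continuous function to its primitives,
since an eventually monotone function does not change sign near
either infinity. Thus every $k$-convex function is continuous and
eventually monotone.

\begin{lemma}\label{lem:compression}
Let $Z=Z^*$ be affiliated with $\Mm$, and let $q_n\in\Mm$ be
projections with $\tau(q_n)\to1$. If $f$ is continuous and eventually
monotone and $f(Z)\in L^1(\Mm)$, then $f(q_nZq_n)\in L^1(\Mm)$ and
$\tau(f(q_nZq_n))\to\tau(f(Z))$.
\end{lemma}

\begin{proof}[\sc Proof.]
Put $Z_n=q_nZq_n$. We first recall the usual minimax argument. For
$u\ge0$, let $E=1_{(u,\infty)}(Z_n)$, $F=1_{(-\infty,u]}(Z)$ and
$g=E\wedge F$. Since $g\le E\le q_n$ and $g\le F$,
\[
    0\le g(Z_n-u)_+g=g(Z_n-u)g=g(Z-u)g\le0.
\]
Thus $(Z_n-u)_+^{1/2}g=0$, and so $g=Eg=0$. It follows that
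$\tau(E)\le1-\tau(F)=\tau(1_{(u,\infty)}(Z))$. The same argument
applies to $-Z$.

Let $h_n$ and $h$ be the quantile functions of $Z_n$ and $Z$. By these
tail inequalities, $h_n$ lies between $0$ and $h$ almost everywhere.
Since $f$ is continuous and eventually monotone, there is a constant
$C$, depending only on $f$, such that $|f(h_n)|\le C+|f(h)|$. Finally,
$Z_n\to Z$ in measure, so $h_n\to h$ almost everywhere, and dominated
convergence applies.
\end{proof}

\section{Variation and a rank-one model}\label{sec:variation}

Fix $\mu\in\Pp_c(\R)$, put $X=X_\mu$, and write
$\tau_\mu(Q)=\tau(Q(X))$ for $Q\in\Nx$. Let
\[
    \Nn^\circ=\{y\in\Nn:\tau(y)=0\},\qquad
    \Cc^\circ=\Big\{p\in\C[x]:\int_\R p\d\mu=0\Big\}.
\]
In this section, $y_i$ always denotes an element of $\Nn^\circ$, $p_i$
an element of $\Cc^\circ$, and $b,b'$ arbitrary elements of $\Nn$. The
algebra $\Nx$ is spanned by $1$ and the alternating products of
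elements of $\Nn^\circ$ and $\Cc^\circ$.

For $n\ge0$, let $\Hh_n\subset L^2(\Mm)$ be the closed span of the
vectors
\begin{equation}\label{eq:words}
    b\,p_1(X)y_1\cdots p_n(X)y_n.
\end{equation}
By freeness, these spaces are mutually orthogonal, and multiplication
identifies $\Hh_n$ with the completion of
$\Nn\otimes(\Cc^\circ\otimes\Nn^\circ)^{\otimes n}$ for the tensor
product of the $L^2(\tau)$ and $L^2(\mu)$ inner products; see
\cite[Lemma~5.18]{NS06}. Put $\Hh=\bigoplus_{n\ge0}\Hh_n$, let
$\xi=1\in\Hh_0=L^2(\Nn)$, and let $e$ be the orthogonal projection of
$\Hh$ onto $\C\xi$.

Left multiplication by $\Nn$ preserves $\Hh$. The space
$\Hh\ominus\C\xi$ is the closed span of the vectors
$q(X)y_0p_1(X)y_1\cdots p_n(X)y_n$ with $n\ge0$ and $q\in\C[x]$, so it
is preserved by left multiplication by $X$. For $t\in\R$, we may
therefore define a unital $*$-representation $\pi_t=\pi_{\mu,t}$ of
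$\Nx$ on $\Hh$ by
\[
    \pi_t(b)=b,\qquad\pi_t(x)=te+X(1-e).
\]
Then $\pi_t(q)=q(t)e+q(X)(1-e)$ for $q\in\C[x]$. For every $Q\in\Nx$,
the operator $\pi_t(Q)$ is a polynomial in $t$ whose nonconstant
coefficients have finite rank. Hence
\[
    \Phi_\mu(Q;t)=\Tr\big(\pi_{\mu,t}(Q)-\pi_{\mu,0}(Q)\big)
\]
is a polynomial in $t$, and it is real when $Q=Q^*$.

\begin{proposition}\label{prop:variation}
Let $\mu_1,\mu_2\in\Pp_c(\R)$ and $\gamma_r=(1-r)\mu_1+r\mu_2$. For
$Q\in\Nx$, the function $r\mapsto\tau_{\gamma_r}(Q)$ is a polynomial,
and
\begin{equation}\label{eq:variation}
    \partial_r\tau_{\gamma_r}(Q)
    =\int_\R\Phi_{\gamma_r}(Q;t)\d(\mu_2-\mu_1)(t),\quad0\le r\le1.
\end{equation}
\end{proposition}

\begin{proof}[\sc Proof.]
By freeness, $\tau_{\gamma_r}(Q)$ is a polynomial in the moments of
$\gamma_r$, and hence in $r$. Fix $r$ and use the notation above with
$\mu=\gamma_r$.

Both sides of \eqref{eq:variation} are linear in $Q$ and vanish on
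commutators. On the left this is the trace property. On the right it
follows from
\[
    \pi_t([Q,R])-\pi_0([Q,R])
    =[\pi_t(Q)-\pi_0(Q),\pi_t(R)]+[\pi_0(Q),\pi_t(R)-\pi_0(R)],
\]
in which each of the last two commutators has a finite-rank entry.
Consider an alternating centered product of odd length at least three.
Moving its last factor to the front and centering the merged factor
expresses it, modulo commutators, through shorter alternating centered
products. By induction on the length, it suffices to check
\eqref{eq:variation} for $Q\in\Nn$, for $Q\in\C[x]$, and for
$Q=p_1y_1\cdots p_ny_n$ with $n\ge1$. In the first case both sides are
zero. In the second, $\Phi_\mu(Q;t)=Q(t)-Q(0)$, and both sides equal
$\int Q\d(\mu_2-\mu_1)$. We show that both sides vanish in the third
case.

For $s\in[0,1]$, write $p_i=p_{i,s}+(s-r)a_i$, where
$a_i=\int p_i\d(\mu_2-\mu_1)$, so that $p_{i,s}$ is centered for
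$\gamma_s$. Expand $Q$ accordingly. A term with at most one scalar
factor $(s-r)a_i$ is, after a cyclic rotation, a multiple of an
alternating product of $\tau_{\gamma_s}$-centered elements. Its trace
is therefore zero. Thus $\tau_{\gamma_s}(Q)=O((s-r)^2)$, and the
left-hand side vanishes.

Next put $D_i=p_i(X)(1-e)$, so that $\pi_t(p_i)=D_i+p_i(t)e$. The
operator $D_1y_1\cdots D_ny_n$ does not depend on $t$, and
$\pi_t(Q)-D_1y_1\cdots D_ny_n$ is a sum of products containing $e$ at
least once. The trace of each such product has a factor of the form
\[
    \langle y_iD_{i+1}y_{i+1}\cdots D_jy_j\xi,\xi\rangle
    =\tau\big(y_ip_{i+1}(X)y_{i+1}\cdots p_j(X)y_j\big)=0,
\]
with indices read cyclically. The first equality holds because each
$D_l$ is applied to a vector orthogonal to $\xi$. Hence
$\Phi_\mu(Q;t)=0$ for all $t$.
\end{proof}

If $(\mu_1,\mu_2)$ is matched and has potential $W$, then
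\eqref{eq:variation} and \eqref{eq:taylor} give
\begin{equation}\label{eq:integrated}
    \tau_{\mu_2}(Q)-\tau_{\mu_1}(Q)
    =\int_0^1\Big(\int_\R
      \partial_t^k\Phi_{\gamma_r}(Q;t)\,W(t)\d t\Big)\d r.
\end{equation}

\begin{lemma}\label{lem:criterion}
For $Q=Q^*\in\Nx$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tau_{\mu_1}(Q)\le\tau_{\mu_2}(Q)$ for all $\mu_1\kcx\mu_2$ in
$\Pp_c(\R)$;
\item $\partial_t^k\Phi_\mu(Q;t)\ge0$ for all $\mu\in\Pp_c(\R)$ and
$t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof.]
Formula \eqref{eq:integrated} shows that (ii) implies (i). Assume (i).
For $t\in\R$ and $h>0$, let $\rho_+$ and $\rho_-$ be the positive and
negative parts of
\[
    2^{1-k}\sum_{j=0}^k(-1)^{k-j}\binom kj\delta_{t+jh}.
\]
They are probability measures, and $\int f\d(\rho_+-\rho_-)$ is a
positive multiple of the divided difference $f[t,t+h,\ldots,t+kh]$.
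Therefore $(1-r)\mu+r\rho_-\kcx(1-r)\mu+r\rho_+$ for $0\le r\le1$.
Apply (i) to this pair. Equality holds at $r=0$, so we may compare the
derivatives there. By \eqref{eq:variation},
\[
    \int_\R\Phi_\mu(Q;u)\d(\rho_+-\rho_-)(u)\ge0.
\]
Dividing by $h^k$ and letting $h\downarrow0$ gives (ii).
\end{proof}

We now determine when $\pi_t(P)$ is affine in $t$. If $P$ has the form
\eqref{eq:affine} with bounded coefficients, then
\begin{equation}\label{eq:slope}
    \pi_t(P)=\pi_0(P)+tV,\qquad
    V=\sum_{j=1}^dc_jB_j^*eB_j
     =\sum_{j=1}^dc_j\langle\,\cdot\,,B_j^*\rangle B_j^*.
\end{equation}
The operator $V$ is supported on $\Hh_0=L^2(\Nn)$, where it does not
depend on $\mu$. If the $B_j$ are orthonormal, its nonzero eigenvalues
are the nonzero $c_j$.

\begin{proposition}\label{prop:structure}
Let $P\in\Nx$, $\mu\in\Pp_c(\R)$ and $m=m_1(\mu)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P(x+m)$ is reduced, then $t\mapsto\pi_{\mu,t}(P)$ is affine.
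\item If $\mu$ has infinite support, the converse of \textup{(i)}
holds.
\item If $\mu$ has infinite support and $\pi_{\mu,t}(P)=H+tV$ with
$V\ge0$, then $P$ has degree at most one.
\end{enumerate}
\end{proposition}

\begin{proof}[\sc Proof.]
Let $w=b\,p_1y_1\cdots y_{\ell-1}p_\ell\,b'$. The derivative of
$\pi_t(p_i)$ in $t$ is $p_i'(t)e$. Moreover,
$\pi_t(b\,p_1y_1\cdots p_ny_n)\xi$ is the vector \eqref{eq:words} for
every $t$, because each $\pi_t(p_i)$ is applied to a vector orthogonal
to $\xi$. The product rule therefore gives
\begin{equation}\label{eq:word-derivative}
    \partial_t\pi_t(w)
    =\sum_{i=1}^\ell p_i'(t)\,
      \langle\,\cdot\,,\widetilde\eta_i\rangle\,\eta_i,
\end{equation}
where
\[
\begin{aligned}
    \eta_i&=b\,p_1(X)y_1\cdots p_{i-1}(X)y_{i-1}\in\Hh_{i-1},\\
    \widetilde\eta_i
    &=\big(y_ip_{i+1}(X)\cdots y_{\ell-1}p_\ell(X)\,b'\big)^*
      \in\Hh_{\ell-i}.
\end{aligned}
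\]
In particular $\eta_1=b$ and $\widetilde\eta_\ell=(b')^*$. If $P(x+m)$
is reduced, then modulo $\Nn$ the polynomial $P$ is a combination of
words $w$ in which every $p_i$ equals $x-m$. For such words
\eqref{eq:word-derivative} is independent of $t$, which proves (i).

Now let $\mu$ have infinite support. Write $P$ as an element of $\Nn$
plus the images, under multiplication, of algebraic tensors
\[
    P_\ell\in\Nn\otimes\Cc^\circ\otimes
    (\Nn^\circ\otimes\Cc^\circ)^{\otimes(\ell-1)}\otimes\Nn,
    \quad\ell\ge1,
\]
only finitely many of which are nonzero. Let $C_{i,t}$ contract the
$i$th factor $\Cc^\circ$ against the functional $p\mapsto p'(t)$, and
let $E_n$ be the projection onto $\Hh_n$. Comparing blocks in
\eqref{eq:word-derivative}, we obtain
\begin{equation}\label{eq:blocks}
    E_i\,\partial_t\pi_t(P)\,E_j
    =J_{i,j}\big(C_{i+1,t}P_{i+j+1}\big),\quad i,j\ge0.
\end{equation}
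Here $J_{i,j}$ is the linear map on
\[
    \big(\Nn\otimes(\Cc^\circ\otimes\Nn^\circ)^{\otimes i}\big)
    \otimes
    \big((\Nn^\circ\otimes\Cc^\circ)^{\otimes j}\otimes\Nn\big)
\]
sending $\alpha\otimes\beta$ to
$\langle\,\cdot\,,\beta(X)^*\rangle\alpha(X)$, where $\alpha(X)$ and
$\beta(X)$ are the corresponding products in $\Mm$. Since $\tau$ is
faithful and $\mu$ has infinite support, the $L^2$ inner products on
$\Nn$ and $\Cc^\circ$ are positive definite. The maps
$\alpha\mapsto\alpha(X)$ and
$\beta\mapsto\langle\,\cdot\,,\beta(X)^*\rangle$ are thus injective,
and so is their tensor product $J_{i,j}$.

If $\pi_t(P)$ is affine, \eqref{eq:blocks} shows that
$C_{i,t}P_\ell$ is independent of $t$ for $1\le i\le\ell$. Hence the
contraction of any factor $\Cc^\circ$ of $P_\ell$ against any of the
functionals $p\mapsto p''(t)$ is zero. The common kernel of these
functionals in $\Cc^\circ$ is $\C(x-m)$. Therefore $P_\ell$ lies in
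the tensor product obtained by replacing each $\Cc^\circ$ by
$\C(x-m)$. This proves (ii).

For (iii), suppose that the largest index $L$ with $P_L\ne0$ satisfies
$L\ge2$. Since $2L-1>L$, \eqref{eq:blocks} gives
$E_{L-1}VE_{L-1}=0$, and positivity forces $VE_{L-1}=0$. Taking $i=0$
and $j=L-1$ in \eqref{eq:blocks}, we find $C_{1,t}P_L=0$. But the
first polynomial factor of $P_L$ lies in $\C(x-m)$, on which
$p\mapsto p'(t)$ is injective. Thus $P_L=0$, a contradiction.
\end{proof}

\section{Positive trace kernels}\label{sec:kernels}

We use the following case of Hein\"avaara's theorem, obtained by
applying it to the functions $u\mapsto u_+^j$.

\begin{theorem}[{\cite[Theorem~1.4]{Hei25}}]\label{thm:tjsm}
For Hermitian matrices $S$ and $T$ of the same size, there is a
positive measure $\sigma$ on $\R^2\setminus\{0\}$ such that
\[
    \Tr(uS+vT)_+^j=j(j+1)\int(ua+vb)_+^j\d\sigma(a,b)
\]
for all $u,v\in\R$ and all integers $j\ge1$.
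\end{theorem}

The case $j=1$ shows that $|a|+|b|$ is $\sigma$-integrable. Taking
$(u,v)=(\pm1,0)$ and letting $j\to\infty$ shows that $\sigma$ is
carried by $\{|a|\le\|S\|\}$. If $S\ge0$, the choice $(u,v)=(-1,0)$
shows that $\sigma$ is also carried by $\{a\ge0\}$.

Part (i) of the next lemma is \cite[Corollary~1.2]{Hei25} for
matrices, and it was extended to infinite dimensions by Pradhan and
Skripka \cite{PS25}. With an additional constant depending on $k$, the
estimate (ii) is due to Potapov, Skripka and Sukochev \cite{PSS13}. We
need the constant $1$, and we derive both parts from one family of
kernels.

\begin{lemma}\label{lem:trace}
Let $H$ and $V$ be bounded self-adjoint operators, with $V$ of finite
rank. Let $f$ be a real polynomial, and put
$\phi(t)=\Tr(f(H+tV)-f(H))$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f^{(k)}\ge0$ on $\R$, and either $k$ is even or $V\ge0$,
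then $\phi^{(k)}\ge0$ on $\R$.
\item For every $t\in\R$,
\[
    |\phi^{(k)}(t)|\le\Tr\big(|V|^k\big)
    \max_{|s|\le\|H+tV\|}|f^{(k)}(s)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof.]
Let $q$ be the projection onto the finite-dimensional space spanned by
the ranges of $H^jV$ for $0\le j\le\deg f$. Then $V=qVq$ and
$(qHq)^jV=H^jV$ for these $j$. The coefficients of $\phi$ are linear
combinations of traces $\Tr(H^{j_1}V\cdots H^{j_n}V)$ with
$j_i\le\deg f$. Compression by $q$ therefore leaves $\phi$ unchanged,
and it does not increase $\|H+tV\|$. So we may assume that $H$ and $V$
are matrices.

Fix $\psi\in C_c^\infty(\R)$ with $\psi\ge0$ and $\int\psi\d t=1$, and
let $R$ be the maximum of $\|H+tV\|$ on its support. For $j\ge2$,
define the continuous function
\[
    K_j(s)=\frac{(-1)^j}{(j-1)!}
    \int_\R\psi^{(j)}(t)\Tr(H+tV-s)_+^{j-1}\d t.
\]
For $|u|\le R$, Taylor's formula writes $f(u)$ as a polynomial of
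degree less than $j$ plus
$\frac1{(j-1)!}\int_{-R}^Rf^{(j)}(s)(u-s)_+^{j-1}\d s$. Substituting
$H+tV$ for $u$, taking traces and integrating by parts in $t$, we get
\begin{equation}\label{eq:kernel}
    \int_\R\psi(t)\phi^{(j)}(t)\d t
    =\int_{-R}^Rf^{(j)}(s)K_j(s)\d s.
\end{equation}
For these matrices the identity holds with any polynomial in place of
$f$. The monomial $u^j$ gives
\begin{equation}\label{eq:mass}
    \int_{-R}^RK_j(s)\d s=\Tr(V^j).
\end{equation}

For fixed $s$, let $\sigma_s$ be the measure of
Theorem~\ref{thm:tjsm} for $S=V$ and $T=H-s$. For $a\ne0$,
\[
    \frac{(-1)^j}{(j-1)!}\int_\R\psi^{(j)}(t)(ta+b)_+^{j-1}\d t
    =a^{j-2}|a|\,\psi(-b/a),
\]
while for $a=0$ the left-hand side is zero. Fubini's theorem applies,
since $\int(ta+b)_+^{j-1}\d\sigma_s$ is locally bounded in $t$. It
yields
\begin{equation}\label{eq:theta}
    K_j(s)=j(j-1)\int_\R a^{j-2}\d\theta_s(a),\quad j\ge2,
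\end{equation}
where $\theta_s$ is the first marginal of
$1_{\{a\ne0\}}|a|\psi(-b/a)\d\sigma_s(a,b)$. This is a finite positive
measure on $[-\|V\|,\|V\|]$ that does not depend on $j$, and it is
carried by $[0,\infty)$ when $V\ge0$. Under the assumptions of (i) we
thus have $K_k\ge0$. Since $\psi$ is arbitrary, (i) follows from
\eqref{eq:kernel}.

For (ii), let $\varepsilon>0$ and choose a real polynomial
$g(a)=\sum_ng_na^n$ with $|a|^{k-2}\le g(a)\le|a|^{k-2}+\varepsilon$
for $|a|\le\|V\|$. By \eqref{eq:theta}, for every $s$,
\[
    \frac{|K_k(s)|}{k(k-1)}\le\int_\R g\d\theta_s
    =\sum_n\frac{g_nK_{n+2}(s)}{(n+1)(n+2)}.
\]
By \eqref{eq:mass}, the integral of the last expression over $[-R,R]$
is $\Tr G(V)$, where $G''=g$ and $G(0)=G'(0)=0$. On the spectrum of
$V$ we have $G(a)\le|a|^k/(k(k-1))+\varepsilon a^2/2$. Letting
$\varepsilon\downarrow0$ gives
\[
    \int_{-R}^R|K_k(s)|\d s\le\Tr\big(|V|^k\big).
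\]
Insert this bound in \eqref{eq:kernel} and let the support of $\psi$
shrink to the point $t$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:affine}--\ref{thm:zeta}}
\label{sec:proof}

We begin with the sufficiency statement shared by the first two
theorems. If $P=P^*\in\Nx$ is totally reduced,
Proposition~\ref{prop:structure}(i) gives
$\pi_{\mu,t}(P)=H_\mu+tV_\mu$ for every $\mu\in\Pp_c(\R)$, where
$H_\mu$ and $V_\mu$ are self-adjoint and $V_\mu$ has finite rank.
Hence, for every polynomial $f$,
\begin{equation}\label{eq:Phi-line}
    \Phi_\mu(f(P);t)=\Tr\big(f(H_\mu+tV_\mu)-f(H_\mu)\big).
\end{equation}
Note that every polynomial of degree at most one is totally reduced.

\medskip
\noindent\textbf{Claim} $(\star)$.
Let $P=P^*\in\Nx$ satisfy the assumption of
Lemma~\ref{lem:continuity}. If $k$ is even, or if $V_\mu\ge0$ for all
$\mu\in\Pp_c(\R)$, then $P$ preserves the $k$-convex order.

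\begin{proof}[\sc Proof of Claim~$(\star)$]
Let $f$ be a real polynomial with $f^{(k)}\ge0$. By
\eqref{eq:Phi-line} and Lemma~\ref{lem:trace}(i), the element $Q=f(P)$
satisfies condition (ii) of Lemma~\ref{lem:criterion}. Thus
$\int f\d P[\mu_1]\le\int f\d P[\mu_2]$ whenever $\mu_1\kcx\mu_2$ in
$\Pp_c(\R)$. Lemma~\ref{lem:test} gives $P[\mu_1]\kcx P[\mu_2]$ for
such pairs.

If $\mu_1\kcx\mu_2$ in $\Pp_{k-1}(\R)$, the approximating pairs of
Lemma~\ref{lem:truncation} have nonnegative potentials, so
$P[\mu_{1,n}]\kcx P[\mu_{2,n}]$. By Lemma~\ref{lem:continuity},
$P[\mu_{i,n}]\to P[\mu_i]$ in $\Pp_{k-1}(\R)$, and the order is closed
under this convergence.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm:affine}]
Let $q_n\in\Nn$ be the spectral projection of $A^2+\sum_jB_j^*B_j$ for
the interval $[0,n]$. Then $\tau(q_n)\to1$, and $Aq_n$ and $B_jq_n$
are bounded. Hence
\begin{equation}\label{eq:Pn}
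    P_n=q_nAq_n+\sum_{j=1}^dc_j(B_jq_n)^*x(B_jq_n)
\end{equation}
belongs to $\Nx$, and $P_n(X_\mu)=q_nP(X_\mu)q_n$ for every $\mu$. The
operator \eqref{eq:slope} associated with $P_n$ is positive when all
$c_j\ge0$, so Claim~$(\star)$ applies to $P_n$.

Let $\mu_1\kcx\mu_2$ in $\Pp_{k-1}(\R)$, and let $f$ be $k$-convex and
integrable for $P[\mu_1]$ and $P[\mu_2]$. By
Lemma~\ref{lem:compression}, $f$ is integrable for $P_n[\mu_1]$ and
$P_n[\mu_2]$, and
\[
    \int_\R f\d P[\mu_1]=\lim_{n\to\infty}\int_\R f\d P_n[\mu_1]
    \le\lim_{n\to\infty}\int_\R f\d P_n[\mu_2]=\int_\R f\d P[\mu_2].
    \qedhere
\]
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm:class}]
Sufficiency in (i) is a case of Theorem~\ref{thm:affine}. In (ii),
Claim~$(\star)$ shows that (b) implies (a). Also (b) implies (c): by
\eqref{eq:Phi-line}, the polynomial $\Phi_\mu(P^2;\cdot)$ has degree
at most two, so \eqref{eq:variation} vanishes for $Q=P^2$ whenever the
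first two moments of $\mu_1$ and $\mu_2$ agree.

For the converse implications, let $k\ge3$ have either parity, and let
$j$ be the largest even integer not exceeding $k-1$. Note that
$2j\ge j+2\ge k$. Suppose that
\begin{equation}\label{eq:moment-hyp}
    \tau_{\mu_1}(P^j)=\tau_{\mu_2}(P^j)
    \quad\text{whenever }\mu_1\kcx\mu_2\text{ in }\Pp_c(\R).
\end{equation}
We claim that $P$ is totally reduced. Fix $\mu\in\Pp_c(\R)$.
Lemma~\ref{lem:criterion}, applied to $\pm P^j$, shows that
$\Phi_\mu(P^j;\cdot)$ has degree at most $k-1$. Suppose that
$\pi_{\mu,t}(P)$ has degree $n\ge1$ in $t$. Its leading coefficient
$S$ is nonzero, self-adjoint and of finite rank. The coefficient of
$t^{jn}$ in $\Phi_\mu(P^j;t)$ is $\Tr(S^j)$, which is positive because
$j$ is even. Thus $jn\le k-1<2j$, so $n=1$. Hence $\pi_{\mu,t}(P)$ is
affine in $t$ for every $\mu$. Every real number is the mean of a
measure in $\Pp_c(\R)$ with infinite support, and so
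Proposition~\ref{prop:structure}(ii) proves the claim.

If $P$ preserves the $k$-convex order, then \eqref{eq:moment-hyp}
holds by Proposition~\ref{prop:DLS}. If $P$ satisfies (c), then
\eqref{eq:moment-hyp} holds with $k=3$ and $j=2$. In either case $P$
is totally reduced. This completes the proof of (ii).

Finally, let $k$ be odd and suppose that $P$ preserves the $k$-convex
order. Fix $\mu\in\Pp_c(\R)$ with infinite support. By the above,
$\pi_{\mu,t}(P)=H+tV$. Let $f$ be a real polynomial with
$f^{(k)}\ge0$, and let $\varepsilon>0$. By Lemma~\ref{lem:criterion}
with $Q=f(\varepsilon P)$, the function
\[
    t\longmapsto\Phi_\mu\big(f(\varepsilon P);t/\varepsilon\big)
    =\Tr\big(f(\varepsilon H+tV)-f(\varepsilon H)\big)
\]
has nonnegative $k$th derivative. The right-hand side is a polynomial
in $(\varepsilon,t)$. Letting $\varepsilon\downarrow0$ and setting
$t=1$ gives
\[
    \sum_iv_i^kf^{(k)}(v_i)\ge0,
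\]
where the $v_i$ are the nonzero eigenvalues of $V$. Choose $f$ with
$f^{(k)}(u)=\prod_{v_i>0}(u-v_i)^2$. The positive eigenvalues then
contribute zero, while each negative eigenvalue would contribute a
strictly negative term. Thus $V\ge0$, and $P$ has degree at most one
by Proposition~\ref{prop:structure}(iii).

Write $P=A+\sum_ib_i^*xb_i'$, and expand the $b_i$ and $b_i'$ in an
orthonormal basis $B_1,\ldots,B_d\in\Nn$ of their span. This gives
$P=A+\sum_{i,l}c_{il}B_i^*xB_l$. Since $P=(P+P^*)/2$, we may take $A$
and the matrix $(c_{il})$ self-adjoint. Diagonalizing this matrix puts
$P$ in the form \eqref{eq:affine} with orthonormal coefficients $B_l$.
By \eqref{eq:slope} and $V\ge0$, every $c_l$ is nonnegative. Replacing
$B_l$ by $c_l^{1/2}B_l$ finishes the proof of (i).
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm:zeta}]
First let the coefficients be bounded, but not necessarily
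orthonormal, and let $V$ be as in \eqref{eq:slope}. We show that every
matched pair has a matched image and that
\begin{equation}\label{eq:zeta-bound}
    \zeta_k(P[\mu_1],P[\mu_2])
    \le\Tr\big(|V|^k\big)\,\zeta_k(\mu_1,\mu_2).
\end{equation}
Suppose that $\mu_1$ and $\mu_2$ are supported in $[-T,T]$, and put
$R=\|A\|+T\sum_j|c_j|\|B_j\|^2$. The measures $P[\mu_i]$ are supported
in $[-R,R]$, and $\|\pi_{\gamma_r,t}(P)\|\le R$ for $|t|\le T$. For a
real polynomial $f$, formulas \eqref{eq:integrated} and
\eqref{eq:Phi-line} and Lemma~\ref{lem:trace}(ii) give
\[
    \Big|\int_\R f\d\big(P[\mu_2]-P[\mu_1]\big)\Big|
    \le\Tr\big(|V|^k\big)\,\zeta_k(\mu_1,\mu_2)
       \max_{|s|\le R}|f^{(k)}(s)|.
\]
Taking $\deg f<k$ shows that the image pair is matched. Then
\eqref{eq:taylor} and the density of polynomials in $C([-R,R])$ give
\eqref{eq:zeta-bound}. For $f(u)=u^k$, the same two formulas give
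\[
    m_k(P[\mu_2])-m_k(P[\mu_1])=k!\,\Tr(V^k)\int_\R W(t)\d t.
\]
If $\mu_1\kcx\mu_2$, and $k$ is even or all $c_j\ge0$, then both pairs
have nonnegative potentials and $V^k=|V|^k$. By \eqref{eq:taylor}, the
last identity then says that \eqref{eq:zeta-bound} is an equality.

For a general matched pair, the conclusion follows from
Lemmas~\ref{lem:truncation} and~\ref{lem:continuity} and the lower
semicontinuity of $\zeta_k$, since
$\zeta_k(\mu_{1,n},\mu_{2,n})\le a_n^{-1}\zeta_k(\mu_1,\mu_2)$.

Now let $P$ be as in the theorem. The last expression in
\eqref{eq:slope} still defines a finite-rank operator $V$ on
$L^2(\Nn)$, with $\Tr(|V|^k)=\sum_j|c_j|^k$. The operator associated
with the polynomial $P_n$ in \eqref{eq:Pn} is $q_nVq_n$, and
$\Tr(|q_nVq_n|^k)\le\Tr(|V|^k)$. We have $P_n[\mu_i]\to P[\mu_i]$
weakly, and Lemma~\ref{lem:compression} with $f(u)=|u|^{k-1}$ upgrades
this to convergence in $\Pp_{k-1}(\R)$. It remains to apply
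\eqref{eq:zeta-bound} to $P_n$ and let $n\to\infty$.
\end{proof}

\begin{remark}\label{rem:two}
For $k=2$, a polynomial can preserve the order on $\Pp_c(\R)$ without
being totally reduced. Let $q_1,q_2\in\Nn$ be mutually orthogonal
projections with the same positive trace, and put
$P=q_1x^2q_1-q_2x^2q_2$. The coefficient of $t^2$ in $\pi_t(P)$ is
$q_1eq_1-q_2eq_2\ne0$, so $P$ is not totally reduced. For a convex
polynomial $f$, put $g(u)=f(u)+f(-u)-2f(0)$. The operators
$q_1X^2q_1$ and $q_2X^2q_2$ have orthogonal supports and the same
distribution, so
\[
    \tau_\mu(f(P))=f(0)+\tau_\mu\big(g(q_1x^2q_1)\big).
\]
Moreover, $\pi_t(q_1x^2q_1)=H+t^2V$ with $H,V\ge0$. The function
$h(u)=\Tr(g(H+uV)-g(H))$ is convex by Lemma~\ref{lem:trace}(i). Since
$g'\ge0$ on $[0,\infty)$, we also have $h'(u)=\Tr(Vg'(H+uV))\ge0$ for
$u\ge0$. Hence $t\mapsto h(t^2)$ is convex, and
Lemmas~\ref{lem:criterion} and~\ref{lem:test} show that $P$ preserves
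the convex order on $\Pp_c(\R)$.
\end{remark}

\end{document}
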